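\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\Cmax}{|\mathcal{C}_1|}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{The Largest Component of Stochastic Kronecker Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the largest component of the stochastic Kronecker graph for every symmetric generating matrix $P\in[0,1]^{k\times k}$. The answer takes three forms, according as the spectral radius of $P$ is below, equal to, or above one. We also find the size of the giant component, and we settle the case left open by Radcliffe and Young, in which all column sums equal one. There the components have the critical Erd\H{o}s--R\'enyi scaling limit if $\max\{\tr P,\tr P^2\}\le k^{2/3}$. Otherwise the largest component is polynomially smaller, and we find its size asymptotically.
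\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi \cite{ER} discovered that the largest component of $\mathcal G(n,c/n)$ has order $\ln n$, $n^{2/3}$ or $n$ according as $c<1$, $c=1$ or $c>1$. The passage between these regimes was later described in detail by Bollob\'as \cite{Bol}, {\L}uczak \cite{Luc} and Aldous \cite{Ald}. In this paper we determine the largest component of the stochastic Kronecker graph in all of its regimes.

Fix a nonzero symmetric matrix $P\in[0,1]^{k\times k}$. The $t^{\rm th}$-order stochastic Kronecker graph $G$ has as its vertices the $n=k^t$ words in $V=[k]^t$. Distinct words $u,v$ are adjacent independently with probability
\[
Q(u,v)=\prod_{l=1}^tP_{u_lv_l},
\]
so that $Q=P^{\otimes t}$. Let $W$ be the graph on $[k]$ with edge weights $P_{ij}$, where a loop counts as an odd cycle. Let $c_1\le\dots\le c_k$ be the column sums of $P$. A letter with column sum zero produces only isolated vertices, so we assume that $c_1>0$.

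The model was introduced by Leskovec et al.\ as a description of real networks; see \cite{Les}. For $k=2$, Mahdian and Xu \cite{MX} located the thresholds for connectivity and for the giant component, Horn and Radcliffe \cite{HR} found the size of the giant component, and Kang et al.\ \cite{KKKM} studied degrees and small subgraphs. For general $k$, Radcliffe and Young \cite{RY} characterized connectivity. For connected non-bipartite $W$, they proved that there is a component of size $\Theta(n)$ if $\prod_ic_i\ge1$ and the $c_i$ are not all one, and that $n-n^{1-\Omega(1)}$ vertices are isolated if $\prod_ic_i<1$. They left open the case $c_1=\dots=c_k=1$.

Write $\Cmax$ for the size of the largest component and $\rho$ for the spectral radius of $P$. Our answer involves three constants. The first is
\[
\beta=\sup_{j\ge0}\max_i\sum_l(P^j)_{il},
\]
which is at most $\sqrt k$ when $\rho\le1$. The second is an entropy maximum $\alpha$, defined in \eqref{E:x} below. The third is needed only when $\rho=1$. If $W$ is connected and non-bipartite, and $\phi$ is the positive eigenvector of $P$ with $\|\phi\|_2=1$, it is
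\begin{equation}\label{E:xi}
\xi=\|\phi\|_1\min\left\{\frac1{\|\phi\|_3},\ \max\left\{\frac{\|\phi\|_3^3}{\tau^2},\frac{\|\phi\|_\infty}{\tau}\right\}\right\},
\qquad\text{where }\tau=\max_{j=1,2}\sum_i\phi_i^2(P^j)_{ii}.
\end{equation}
For other $W$ it is a supremum of expressions of this form, given in Section \ref{S:crit}. Finally, let $\gamma_1^\lambda\ge\gamma_2^\lambda\ge\cdots$ be the lengths of the excursions of $B(x)-\lambda x-x^2/2$ above its running minimum, where $B$ is standard Brownian motion.

Our main result is the following.

\begin{theorem}\label{T:main}
For every $P$, the quantity $t^{-1}\ln\Cmax$ converges in probability as $t\to\infty$.
\begin{enumerate}
\item If $\rho<1$, the limit is $\ln\beta$.\label{M:sub}
\item If $\rho>1$, the limit is $\alpha$.\label{M:super}
\item If $\rho=1$, the limit is $\ln\max\{\beta,\xi\}$.\label{M:crit}
\end{enumerate}
Suppose in addition that $k\ge2$ and that $W$ is connected and non-bipartite.
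\begin{enumerate}\setcounter{enumi}{3}
\item If $c_1\ge1$ and $c_k>1$, then asymptotically almost surely $\Cmax=(1-o(1))n$.\label{M:full}
\item If $c_1<1$ and $\sum_ic_i\ln c_i>0$, let $\theta<1$ be the root of $\sum_ic_i^\theta\ln c_i=0$ and put $\chi=\sum_ic_i^\theta$. Then asymptotically almost surely\label{M:giant}
\[
\Cmax=\begin{cases}n-\Theta(\chi^t/\sqrt t)&\text{if }\prod_ic_i>1,\\ (\tfrac12+o(1))n&\text{if }\prod_ic_i=1,\\ \Theta(\chi^t/\sqrt t)&\text{if }\prod_ic_i<1.\end{cases}
\]
\item If $c_1=\dots=c_k=1$ and $\max\{\tr P,\tr P^2\}\le k^{2/3}$, then the ordered component sizes, divided by $n^{2/3}$, converge in finite-dimensional distributions to $(\gamma_1^\lambda,\gamma_2^\lambda,\dots)$. Here $\lambda$ is the number of $j\in\{1,2\}$ with $\tr P^j=k^{2/3}$.\label{M:aldous}
\item If $c_1=\dots=c_k=1$ and $\max\{\tr P,\tr P^2\}>k^{2/3}$, then asymptotically almost surely\label{M:shift}
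\[
\Cmax=(2+o(1))\,\eps^{-2}\ln(\eps^3n),\qquad\text{where }\eps=\Big(\frac{\tr P}k\Big)^t+\Big(\frac{\tr P^2}k\Big)^t.
\]
\end{enumerate}
\end{theorem}

Since $c\ln c\ge\ln c$, with equality only at $c=1$, items (\ref{M:full})--(\ref{M:shift}) cover all cases with $\prod_ic_i\ge1$. The first case of (\ref{M:giant}) extends the work of Horn and Radcliffe to all $k$. Radcliffe and Young ask in particular what happens when $P$ is $1/d$ times the adjacency matrix of a connected non-bipartite $d$-regular graph. Then $\tr P=0$ and $\tr P^2=k/d$, so the answer depends only on $d$ and $k$. The largest component has order $n^{2/3}$ if $d^3\ge k$, and has size $(2+o(1))\,t\,d^{2t}\ln(k/d^3)$ if $d^3<k$.

The number $\eps$ is the rate at which an exploration of $G$ wastes probability on the current vertex and on its parent. Van der Hofstad and Sakai \cite{HS} showed that such return probabilities shift the critical point of spread-out percolation. On finite transitive graphs, Nachmias \cite{Nac} obtained the order $n^{2/3}$ under a condition on return probabilities, and Hulshof and Nachmias \cite{HN} obtained the order $\eps^{-2}\ln(\eps^3n)$ below the critical window under the triangle condition. Aldous's limit is known for the hypercube \cite{BBN} and for inhomogeneous graphs generated by a fixed kernel \cite{BBSW,HuSun}, where the third moment of the Perron vector also appears. Christoph, Morawski and Wigderson \cite{CMW} recently showed that the spectral radius governs percolation on general finite graphs, though their bounds do not identify the exponents above. None of these results covers $G$, which need not be transitive and whose edge probabilities may be as large as $n^{-c}$ for a small $c>0$.

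We prove (\ref{M:sub}) and (\ref{M:super}) by counting paths whose letters follow a Markov chain on $W$. For (\ref{M:full}) and (\ref{M:giant}) we add the idea from \cite{RY} of following the random walk on $W$ to a connected core. For the remaining items we use Aldous's breadth-first walk, weighted by the Perron vector as in \cite{CMW}. The main new step there is a sharp estimate of the drift of this walk.

\section{Definitions and Tools}

For a function $f$ on $V$ and a set $A$ we write $f(A)=\sum_{v\in A}f(v)$, and we do the same in either argument of a matrix. The \emph{signature} $\sigma(v)$ of a word is the empirical distribution of its letters. The \emph{type} of a tuple of words is the empirical distribution of its columns. A \emph{$t$-type} is a distribution whose entries are multiples of $1/t$; on a fixed finite set there are $t^{O(1)}$ of them. Entropy is denoted by $H$. We use the following standard count. If $(X,X')$ has a $t$-type as its law, then a tuple having the type of $X$ has at most $e^{tH(X'|X)}$, and at least $t^{-O(1)}e^{tH(X'|X)}$, extensions having the type of $(X,X')$.

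\subsection{Markov chains on $W$}

Say that two letters lie in the same \emph{cell} if $W$ has a walk of even length between them. Thus a non-bipartite component of $W$ is one cell, and a bipartite component consists of two. The neighbors of a cell $E$ form a cell $E'$. A \emph{side} is a set of words $E_1\times\dots\times E_t$, and its union with $E_1'\times\dots\times E_t'$ is a \emph{block}. Every component of $G$ lies in a block. When $W$ is connected and non-bipartite, the only side is $V$.

If $X$ has law $\sigma$, let $h(\sigma)$ be the conditional entropy of $X$ given its cell. A side containing a word of signature $\sigma$ contains $e^{th(\sigma)+o(t)}$ such words, and at most $e^{th(\sigma)}$. If $(X,X')$ is a random ordered edge of $W$ with law $\mu$, let
\[
d(\mu)=H(X'\mid X)+\E\ln P_{XX'}.
\]
If $\mu$ is a $t$-type with first marginal $\sigma(v)$, then the sum of $Q(v,u)$ over all $u$ for which $(v,u)$ has type $\mu$ is $e^{td(\mu)+o(t)}$, and is at most $e^{td(\mu)}$. Both $h$ and $d$ are continuous and concave.

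A \emph{chain} of length $J\ge0$ is a Markov chain $X_0,\dots,X_J$ on $[k]$, not necessarily homogeneous, which moves along edges of $W$. For $J\ge1$ it is determined by the laws $\mu_i$ of the pairs $(X_{i-1},X_i)$. Let $h_i$ be the value of $h$ at the law of $X_i$, and put $d_i=d(\mu_i)$ and $d(i,j)=d_{i+1}+\dots+d_j$. Define
\begin{equation}\label{E:x}
x_0=0,\qquad x_i=\min\{h_i,\ x_{i-1}+d_i\},\qquad \alpha=\sup x_J,
\end{equation}
where the supremum is over all chains of all lengths. For $\delta>0$, define $x_i^\delta$ and $\alpha_\delta$ in the same way with $d_i+\delta$ in place of $d_i$.

\subsection{Tools and Notation}

Asymptotics are for $t\to\infty$ with $P$ fixed, and a.a.s.\ means with probability $1-o(1)$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-t^2+O(t)}$. We freely intersect $e^{O(t)}$ such events.

We will use a standard martingale inequality; a close variant appears in \cite{CMW}. Consider successive trials with outcomes $I_i\in\{0,1\}$. Let $p_i$ be the conditional probability that $I_i=1$, and let $f_i\in[0,b]$ be determined by the earlier trials. We call $\sum_{i\le m}f_iI_i$ the \emph{reward} and $\sum_{i\le m}f_ip_i$ its \emph{compensator}.

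\begin{lemma}\label{L:conc}
Let $0<\delta\le1$. With probability at least $1-2e^{-t^2}$, for all $m$,
\[
\Big|\sum_{i\le m}f_i(I_i-p_i)\Big|\le\delta\sum_{i\le m}f_ip_i+\frac{t^2b}{\delta}.
\]
\end{lemma}

\begin{proof}
Since $e^y\le1+y+y^2$ for $|y|\le1$, the process $\exp\sum_{i\le m}\big(\theta f_i(I_i-p_i)-\theta^2f_i^2p_i\big)$ is a supermartingale for $\theta=\pm\delta/b$. Apply the maximal inequality and use $\theta^2f_i^2\le|\theta|\delta f_i$.
\end{proof}

We also need three published results.

\emph{Janson's inequality} \cite{JLR}. Suppose $N$ counts the members of a family of edge sets that are present in a graph with independent edges. Let $\bar\Delta$ be the expected number of ordered pairs of present members, possibly equal, that share an edge. Then $\p(N=0)\le\exp(-(\E N)^2/2\bar\Delta)$.

\emph{The van den Berg--Kesten inequality} \cite{BK}. An increasing event of probability $p$ occurs $j$ times on disjoint edge sets with probability at most $p^j$. Give the vertices positive weights, and let $N$ count the components of weight at least $z$. Then $\p(N\ge j)\le\p(N\ge1)^j$, so
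\begin{equation}\label{E:BK}
\E N\to\infty\quad\text{implies that}\quad N\ge1\text{ a.a.s.}
\end{equation}

\emph{Aldous's excursion lemma} \cite[Lemmas 7 and 8]{Ald}. Suppose that random functions $f_t$ converge in distribution, locally uniformly, to $B(x)-\lambda x-x^2/2$. Suppose that $f_t$ is at its running minimum at times $0=s_0<s_1<\cdots$ tending to infinity, and that $\max_i(f_t(s_i)-f_t(s_{i+1}))\to0$. Then the points $(s_i,s_{i+1}-s_i)$ converge in distribution, vaguely on $[0,\infty)\times(0,\infty)$, to the starting times and lengths of the excursions of the limit. Almost surely only finitely many of these excursions exceed any given positive length.

\section{Key Results}

In this section we show that, for every $P$, the exponent of $\Cmax$ lies between $\alpha$ and $\lim_{\delta\to0}\alpha_\delta$. We begin with the upper bound.

\begin{theorem}\label{T:upper}
For each fixed $\delta>0$, a.a.s.\ $\Cmax\le e^{t(\alpha_\delta+2\delta)}$.
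\end{theorem}

\begin{proof}
For a signature $\sigma$, let $x(\sigma)\in[0,\alpha_\delta]$ be the supremum of $x_J^\delta$ over the chains in which $X_J$ has law $\sigma$. Put $b(\sigma)=e^{t(x(\sigma)+\delta)}$. It suffices to show that w.o.p.\ the component of a given vertex has at most $b(\sigma)$ vertices of each signature $\sigma$.

Explore the component one vertex at a time. Suppose some step is the first at which the number of discovered vertices of some signature $\sigma'$ exceeds $b(\sigma')$. A block has at most $2e^{th(\sigma')}$ such vertices, so $x(\sigma')<h(\sigma')$. If $\mu$ has marginals $\sigma$ and $\sigma'$, then appending a step to a chain gives $x(\sigma')\ge\min\{h(\sigma'),x(\sigma)+d(\mu)+\delta\}$. Hence $x(\sigma)+d(\mu)\le x(\sigma')-\delta$.

The vertices explored so far obey all the bounds $b(\sigma)$. The number of discoveries of signature $\sigma'$ therefore has compensator at most
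\[
\sum_\mu b(\sigma)e^{td(\mu)}\le t^{O(1)}e^{-\delta t}b(\sigma').
\]
Since $b(\sigma')\ge e^{\delta t}$, Lemma \ref{L:conc} rules this out w.o.p.
\end{proof}

For the lower bound, fix a chain of length $J\ge1$ that gives positive probability to every walk of length $J$ in $W$. Choose $t$-types $\nu_t$ on $[k]^{J+1}$ that have the same support as the law of the chain and converge to it. A tuple of words indexed by a set of \emph{levels} $I\subseteq\{0,\dots,J\}$ is \emph{typical} if its type is the corresponding marginal of $\nu_t$. A typical tuple indexed by an interval is a \emph{typical path}.

Form a graph on $V\times\{0,\dots,J\}$ by declaring each pair $(u,i-1),(v,i)$ \emph{open} independently with probability $Q(u,v)/2J$. A pair of distinct words has $2J$ preimages, so we may couple the graphs so that the words on any open path lie in one component of $G$. For $i<j$ put
\[
g(i,j)=H(X_{i+1},\dots,X_{j-1}\mid X_i,X_j)+\sum_{l=i+1}^j\E\ln P_{X_{l-1}X_l}=d(i,j)-H(X_j\mid X_i).
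\]
The expected number of open typical paths joining a typical pair at levels $i$ and $j$ is $e^{tg(i,j)+o(t)}$. Note that $g(i,i+1)\le0$.

\begin{lemma}\label{L:overlap}
Let $I\subseteq[a,b]$ be a set of levels with least element $l$ and greatest element $l'$, and suppose that $g(i,j)\le0$ for all consecutive elements $i<j$ of $I$. Condition on a typical path on $[a,b]$ being open. The expected number of open typical paths on $[a,b]$ that meet it exactly at the levels in $I$ is at most
\[
\exp\big(t\,[\,h_a+d(a,l)-h_l+d(l',b)+o(1)\,]\big).
\]
\end{lemma}

\begin{proof}
An edge of the second path with an end outside $I$ is independent of the conditioning. By the Markov property, the entropy of $(X_a,\dots,X_b)$ given $(X_i)_{i\in I}$ is a sum over the maximal intervals of missing levels. Together with its edges, a missing interval between $i,j\in I$ contributes $g(i,j)\le0$ to the exponent. The final interval contributes $d(l',b)$. The initial interval contributes $H(X_a)+d(a,l)-H(X_l)$. This equals $h_a+d(a,l)-h_l$, because the cells of $X_a$ and $X_l$ determine each other.
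\end{proof}

Call a level $b$ \emph{saturated} if there is an $a<b$ such that $g(a,b)>0$ while $g\le0$ on all proper subintervals of $[a,b]$.

\begin{lemma}\label{L:sat}
If $b$ is saturated, then a.a.s.\ any two typical words of level $b$ in the same side lie in the same component of $G$.
\end{lemma}

\begin{proof}
Let $N$ count the open typical paths joining a given typical pair at levels $a$ and $b$. Since $b-a\ge2$, two such paths that share an edge meet at an interior level. Lemma \ref{L:overlap} therefore gives $\bar\Delta\le e^{o(t)}\E N$. As $\E N=e^{\Omega(t)}$, Janson's inequality shows that a.a.s.\ every typical pair is joined.

Suppose two typical words of level $b$ differ by exchanging two letters $i,j$ that have a common neighbor in $W$. Some letter $l$ has walks of length $b-a$ to both $i$ and $j$. Thus the first word forms a typical pair with a word of level $a$ that has $l$ in both exchanged positions, and so does the second. Hence they lie in one component. Each cell is connected under the relation of having a common neighbor, and all of its letters occur in a typical word. Consequently these exchanges generate all rearrangements of a typical word within its side.
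\end{proof}

\begin{theorem}\label{T:lower}
For each fixed $\gamma>0$, a.a.s.\ $\Cmax\ge e^{t(\alpha-\gamma)}$.
\end{theorem}

\begin{proof}
We may assume that $\gamma<\alpha$. Take a chain with $x_J>\alpha-\gamma$. Deleting the steps up to the last index with $x_i\le0$ does not decrease the later values, so we may assume that $x_i>0$ for all $i\ge1$. Mix each $\mu_i$ with a small multiple of the uniform distribution on the ordered edges of $W$. This preserves the strict inequalities and gives every walk positive probability.

If some level is saturated, let $a$ be the last one, let $U$ be the set of typical words of level $a$ in one side containing such a word, and put $y=h_a$. Otherwise let $a=0$, let $U$ consist of one typical word of level $0$, and put $y=0$. In both cases $|U|=e^{ty+o(t)}$, a.a.s.\ $U$ lies in one component, and $g\le0$ on all subintervals of $[a,J]$. If $a=J$ we are done, since $h_J\ge x_J$.

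Otherwise let $N$ count the open typical paths on $[a,J]$ that start in $U$. Then $\E N=e^{t(y+d(a,J))+o(t)}$. Consider ordered pairs of these paths whose first and last common levels are $l$ and $l'$. By Lemma \ref{L:overlap}, their expected number divided by $(\E N)^2$ is at most $e^{-t(h_l+d(l,l'))+o(t)}$ in the saturated case. In the other case $l=0$, and the ratio is at most $e^{-td(0,l')+o(t)}$. By \eqref{E:x}, both bounds are at most
\[
e^{-tx_{l'}+o(t)}.
\]
Paths that share an edge have $l'\ge1$. So the variance of $N$ is $o((\E N)^2)$, and a.a.s.\ $N\ge\E N/2$. Taking $l'=J$, Markov's inequality shows that a.a.s.\ at most $(\E N)^2e^{-tx_J+o(t)}$ pairs have the same final vertex. By the Cauchy--Schwarz inequality there are at least $e^{tx_J-o(t)}$ distinct final vertices, and all of them lie in the component of $U$.
\end{proof}

\section{Small Components}

When $\rho\le1$ the constant $\alpha$ has a closed form.

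\begin{lemma}\label{L:beta}
If $\rho\le1$, then $\alpha=\ln\beta$. If $\rho<1$, then $\alpha_\delta\to\alpha$ as $\delta\to0$.
\end{lemma}

\begin{proof}
By Jensen's inequality, applied conditionally on $X_0$,
\begin{equation}\label{E:gibbs}
d(0,J)=H(X_1,\dots,X_J\mid X_0)+\E\ln\prod_{l=1}^JP_{X_{l-1}X_l}\le\ln\max_i\sum_l(P^J)_{il}.
\end{equation}
As $x_J\le d(0,J)$, we get $\alpha\le\ln\beta$. Equality holds in \eqref{E:gibbs} for the chain that starts at a maximizing letter $i$ and chooses each walk with probability proportional to its weight. For this chain, Jensen's inequality conditionally on $X_l$ gives
\[
d(0,l)-h_l=d(0,l)-H(X_l)\le\E\ln(P^l)_{iX_l}\le0.
\]
Hence $x_l=d(0,l)$ for every $l$, and $\alpha=\ln\beta$.

Now let $\rho<1$ and $\delta<\frac12|\ln\rho|$. By \eqref{E:gibbs}, $x_J^\delta\le\frac12\ln k+J(\ln\rho+\delta)$, which is negative unless $J\le\ln k/|\ln\rho|$. Since $x_J^\delta\le x_J+J\delta$, we obtain $\alpha_\delta\le\alpha+O(\delta)$.
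\end{proof}

Together with Theorems \ref{T:upper} and \ref{T:lower}, this proves item (\ref{M:sub}) of Theorem \ref{T:main}. When $\rho=1$ we will also need to know that a component without long paths is small.

\begin{lemma}\label{L:ball}
Let $\rho\le1$ and $1\le\ell\le n$. Then w.o.p.\ every ball of radius $\ell$ in $G$ has $O(t^2\ell^3\beta^t)$ vertices.
\end{lemma}

\begin{proof}
Expose the spheres $N_0,N_1,\dots$ around a vertex. Fix $j\le\ell$ and put $R_i=Q^{j-i}(N_i,V)$. Given $N_0,\dots,N_i$, each new vertex $u$ enters $N_{i+1}$ independently with probability at most $Q(N_i,u)$, and it then contributes at most $\beta^t$ to $R_{i+1}$. Lemma \ref{L:conc} with $\delta=1/\ell$ gives $R_{i+1}\le(1+1/\ell)R_i+t^2\ell\beta^t$ w.o.p. As $R_0\le\beta^t$, we get $|N_j|=R_j=O(t^2\ell^2\beta^t)$.
\end{proof}

\section{Large and Giant Components}

Item (\ref{M:super}) follows from Theorems \ref{T:upper} and \ref{T:lower} and the next lemma.

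\begin{lemma}
If $\rho>1$, then $\alpha_\delta\to\alpha$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a unit eigenvector for $\rho$. The distribution $\mu^*(i,j)=\phi_iP_{ij}\phi_j/\rho$ is symmetric and has $d(\mu^*)=\ln\rho$. Put $\gamma=\delta/\ln\rho$. Given a chain, replace each $\mu_i$ by $(1-\gamma)\mu_i+\gamma\mu^*$. By concavity, the new chain has $h_i'\ge(1-\gamma)h_i$ and $d_i'\ge(1-\gamma)d_i+\delta\ge(1-\gamma)(d_i+\delta)$. Hence $x_J'\ge(1-\gamma)x_J^\delta$, and so $(1-\gamma)\alpha_\delta\le\alpha\le\alpha_\delta$.
\end{proof}

For the rest of this section, $W$ is connected and non-bipartite and $\sum_ic_i\ln c_i>0$. Following \cite{RY}, let $M_{ij}=P_{ij}/c_i$, let $\pi_i=c_i/\sum_jc_j$ be its stationary distribution, and let $L=(\ln c_1,\dots,\ln c_k)$. The expected degree of $v$, counting a loop once, is $\bar d(v)=Q(v,V)=e^{t\inner{\sigma(v)}L}$. If $u$ is chosen with probability $Q(v,u)/\bar d(v)$, then its letters are independent and $\E\sigma(u)=\sigma(v)M$. So all but a fraction $o(1)$ of $\bar d(v)$ goes to words whose signature is within any fixed distance of $\sigma(v)M$.

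Call a distribution $\sigma$ \emph{good} if $\inner{\sigma M^s}L>0$ for all $s\ge0$. Since $\sigma M^s\to\pi$ uniformly and $\inner\pi L>0$, the good distributions form an open set.

\begin{lemma}\label{L:core}
For every compact set of good distributions, a.a.s.\ all words with signature in that set lie in one component.
\end{lemma}

\begin{proof}
The stationary chain with pair law $\mu=P/\sum_jc_j$ has $d_i=\inner\pi L$. So $g(0,J)\ge J\inner\pi L-\ln k>0$ for large $J$, and some level is saturated. By Lemma \ref{L:sat} there are signatures $\pi_t\to\pi$ such that a.a.s.\ all words of signature $\pi_t$ lie in one component, which we call the core.

Let $\sigma(v)$ be within $\gamma$ of $\pi$. Round $\mu$ to a $t$-type. Then correct its marginals to $\sigma(v)$ and $\pi_t$ by changing the entries on a spanning tree of the bipartite double cover of $W$, which is connected. The changes are multiples of $1/t$ and have size $O(\gamma)$. For small $\gamma$ the result is a $t$-type $\mu'$ with $d(\mu')\ge\inner\pi L/2$. Hence $v$ has a neighbor of signature $\pi_t$ with probability $1-\exp(-e^{\Omega(t)})$. So a.a.s.\ the core contains all words with signature in a neighborhood of $\pi$.

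If the last statement holds for $\sigma M$ in place of $\pi$, and $\inner\sigma L>0$, then it holds for $\sigma$. Indeed, each word with signature close enough to $\sigma$ has exponentially large expected degree into the words with signature near $\sigma M$. Since $\sigma M^s\to\pi$, backward induction on $s$ gives the statement for every good $\sigma$, and compactness finishes the proof.
\end{proof}

If $c_1\ge1$ and $c_k>1$, then the uniform distribution is good, and almost all words have signature close to it. This gives item (\ref{M:full}).

\begin{proof}[Proof of item (\ref{M:giant})]
The function $\theta\mapsto\sum_ic_i^\theta\ln c_i$ is strictly increasing, is negative near $-\infty$ and is positive at $1$. So its root $\theta$ is well defined, and has sign opposite to that of $\sum_i\ln c_i$. Let $\sigma_\theta=(c_i^\theta/\chi)_i$. Then $\inner{\sigma_\theta}L=0$ and $H(\sigma_\theta)=\ln\chi>0$. For $s\ge1$ the matrix $P'_{ij}=c_i(M^s)_{ij}$ is symmetric and irreducible, with row sums $c_i$. Therefore
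\[
\chi\inner{\sigma_\theta M^s}L=\sum_{i,j}c_i^{\theta-1}P'_{ij}(L_j-L_i)=\frac12\sum_{i,j}P'_{ij}(c_i^{\theta-1}-c_j^{\theta-1})(L_j-L_i)>0,
\]
and $\sigma_\theta M$ is good.

Let $R$ and $U$ be the sets of words with signature in small fixed neighborhoods of $\sigma_\theta M$ and $\sigma_\theta$, respectively. We may choose them so that they are disjoint, $R$ a.a.s.\ lies in the core, and $Q(v,R)\ge\bar d(v)/2$ for $v\in U$. The events that $v\in U$ has no neighbor in $R$ are independent, and have probability at most $e^{-\bar d(v)/2}$.

Let $Y$ be the sum of $t$ independent copies of $\ln c_X$, where $X$ has law $\sigma_\theta$. For any function $F$,
\begin{equation}\label{E:tilt}
\sum_vF(\bar d(v))=\chi^t\,\E\big[e^{-\theta Y}F(e^Y)\big].
\end{equation}
The words outside $U$ correspond to an event of probability $e^{-\Omega(t)}$. By the Berry--Esseen theorem, $Y$ lies in any unit interval with probability $O(t^{-1/2})$, and in any sufficiently long fixed interval with probability $\Theta(t^{-1/2})$. The random sums below have independent bounded terms, so they are concentrated.

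Suppose that $\theta\ge0$. The core a.a.s.\ has at least $(1-o(1))\sum_{v\in U}(1-e^{-\bar d(v)/2})$ vertices. The number of non-isolated vertices is at most the number of $v$ with $\bar d(v)\ge1$ plus the sum of the degrees of the other vertices. This is a.a.s.\ at most $(1+o(1))\sum_v\min\{1,\bar d(v)\}$. By \eqref{E:tilt}, both bounds are $\Theta(\chi^t/\sqrt t)$ when $0<\theta<1$. By the central limit theorem, both are $(\frac12+o(1))n$ when $\theta=0$.

Suppose that $\theta<0$. There are $\Omega(\chi^t/\sqrt t)$ words with $\bar d(v)\le1/4$. Their degrees a.a.s.\ sum to less than half their number, so at least half of them are isolated. On the other hand, $\sum_ve^{-\bar d(v)/2}=O(\chi^t/\sqrt t)$, so a.a.s.\ the core misses only $O(\chi^t/\sqrt t)$ words of $U$.

It remains to treat the words outside $U$. We claim that every $\sigma\ne\sigma_\theta$ that is not good has $H(\sigma)<\ln\chi$. Relative entropy with respect to $\sigma_\theta$ is nonnegative, so $H(\sigma)\le\ln\chi-\theta\inner\sigma L$, with equality only at $\sigma_\theta$. This proves the claim if $\inner\sigma L\le0$. Otherwise choose $s$ with $\inner{\sigma M^s}L\le0$. Relative entropy with respect to $\pi$ does not increase under $M$, so
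\[
H(\sigma)<H(\sigma)+\inner\sigma L\le H(\sigma M^s)+\inner{\sigma M^s}L\le\ln\chi.
\]
By the claim and compactness, for some $\gamma>0$ the signatures of words outside $U$ with entropy at least $\ln\chi-\gamma$ lie in a fixed compact set of good distributions. These words lie in the core by Lemma \ref{L:core}. Only $t^{O(1)}e^{-\gamma t}\chi^t$ words have smaller entropy.
\end{proof}

\section{Critical Components}\label{S:crit}

Throughout this section $\rho=1$. A cell is \emph{critical} if its component of $W$ has spectral radius one. Let $\phi$ be positive on the critical cells and zero elsewhere, with $P\phi=\phi$ and $\sum_{i\in E}\phi_i^2=1$ for each critical cell $E$. This is possible because the two halves of a bipartite Perron vector have equal norms.

We can now define $\xi$ for all $W$. For a strictly positive probability vector $\mathbf p$ on the critical cells, and $f\colon[k]\to[0,\infty)$, put
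\[
[f]_{\mathbf p}=\max\Big\{\prod_Ef(E)^{p_E},\ \prod_Ef(E')^{p_E}\Big\}.
\]
Let $\xi(\mathbf p)$ be the expression \eqref{E:xi} with each sum $\sum_if_i$ replaced by $[f]_{\mathbf p}$. Thus $\|\phi\|_s$ becomes $[\phi^s]_{\mathbf p}^{1/s}$, with the limit taken for $s=\infty$. Set $\xi=\sup_{\mathbf p}\xi(\mathbf p)$. When there is a single cell, this agrees with \eqref{E:xi}.

A \emph{critical sequence} is a choice, for infinitely many $t$, of a block built from critical cells in which every side has $e^{\Omega(t)}$ vertices. Until Section \ref{S:end} we fix such a sequence and restrict $G$ and $Q$ to the block. Let $\Phi$ be the vector with $\|\Phi\|_2=1$ proportional to $v\mapsto\prod_l\phi_{v_l}$, so that $Q\Phi=\Phi$. We call $\Phi(A)$ the \emph{weight} of $A$. Powers of $\Phi$ are taken pointwise. Put
\[
w=\max_v\Phi(v),\qquad S=\sum_v\Phi(v)^3,\qquad\eps_j=\sum_v\Phi(v)^2Q^j(v,v),\qquad\eps=\eps_1+\eps_2.
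\]
Note that $n^{-3/2}\le w^3\le S\le w$.

\begin{lemma}\label{L:matrix}
There are $q=e^{-\Omega(t)}$ and an integer $2\le r=O(\ln t)$ with the following properties.
\begin{enumerate}
\item All entries of all $Q^j$ with $j\ge1$ are at most $q$, and $w\le qS^{1/3}$.
\item $Q^r(u,v)+Q^{r+1}(u,v)=(2+o(1))\Phi(u)\Phi(v)$ uniformly. Hence $Q^j(u,v)\le3\Phi(u)\Phi(v)$ for $j\ge r$.
\item $\eps_j\le e^{-\Omega(t)}(\eps+wS^{1/3})$ uniformly for $j\ge3$.
\end{enumerate}
In particular $w$, $S$ and $\eps$ are all $e^{-\Omega(t)}$.
\end{lemma}

\begin{proof}
Each side has $\Omega(t)$ coordinates in cells with at least two letters. On such a cell $P^2$ is irreducible with spectral radius one, so its diagonal entries are less than one; also $\max\phi_i^3<\sum\phi_i^3$ there. Since $Q^j(u,v)\le Q^2(u,u)^{1/2}$, part (1) follows.

By the Perron--Frobenius theorem, $(P^j)_{il}=\phi_i\phi_l(1+O(e^{-\Omega(j)}))$ if $l$ is in the cell reached from $i$ in $j$ steps, and $(P^j)_{il}=0$ otherwise. Taking $r$ to be a large multiple of $\ln t$ gives (2), whether the block has one side or two.

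For (3), write $\tau_j(E)=\sum_{i\in E}\phi_i^2(P^j)_{ii}=\sum_\lambda m_\lambda\lambda^j$, where $m_\lambda\ge0$ and the eigenvalues $\lambda$ lie in $[-1,1]$. Then $\eps_j$ is the average over the sides of $\prod_l\tau_j(E_l)$. For $j\ge3$ we have $\tau_j(E)\le\tau_*(E)\le\tau_2(E)$, where $\tau_*(E)=\sum m_\lambda|\lambda|^3$. If $\tau_*(E)=\tau_2(E)$, then both equal $\lim_j\tau_{2j}(E)=\sum_{i\in E}\phi_i^4$. Suppose a side has $s$ coordinates with $\tau_*<\tau_2$. Then $\prod_l\tau_*(E_l)$ is at most $2e^{-\Omega(s)}\eps$. It is also at most $4e^{O(s)}\sum_v\Phi(v)^4\le4e^{O(s)}wS$. Use the second bound if $s$ is less than a small multiple of $t$, and the first otherwise.
\end{proof}

\subsection{The exploration}

We maintain a set $D_m$ of discovered vertices, divided into a set $F_m$ of finished vertices and a first-in-first-out queue $A_m$. Initially $D_0=A_0$ is empty or is a single vertex. At step $m$, if the queue is nonempty, we remove its first vertex $v_m$ and declare it finished. If the queue is empty, we take a \emph{ghost step} and put $v_m=*$, with the conventions
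\[
\Phi(*)=\omega=e^{-t^3},\qquad Q^j(*,u)=\omega\Phi(u)\quad(j\ge1).
\]
In either case the vertices $u\notin D_{m-1}$ are tested in turn, and each joins the queue with probability $Q(v_m,u)$. An ordinary step tests edges of $G$. A ghost step \emph{marks} each vertex $u$ with probability $\omega\Phi(u)$, independently of $G$, and the undiscovered marked vertices join the queue.

Let $\Gamma_m$ be $\omega$ times the number of ghost steps so far. We measure time by $z_m=\Phi(F_m)+\Gamma_m$, and consider only steps with $z_m\le z_{\max}=tS^{-1/3}$. Then $wz_m$ and $Sz_m$ are $e^{-\Omega(t)}$. A ghost step marks two vertices with probability at most $n\omega^2$, so w.o.p.\ none of our ghost steps does. Define
\[
\Lambda_m=\sum_{i\le m}\sum_{u\in D_{i-1}}Q(v_i,u)\Phi(u),\qquad
\Sigma_m=\sum_{i\le m}\sum_{u\notin D_{i-1}}Q(v_i,u)\Phi(u)^2.
\]
Since $Q\Phi=\Phi$, the compensator of $\Phi(D_m\setminus D_0)$ is $z_m-\Lambda_m$. Let $\M_m$ be the corresponding martingale. Then
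\begin{equation}\label{E:walk}
Y_m:=\Phi(A_m)-\Gamma_m=\Phi(D_0)+\M_m-\Lambda_m,
\end{equation}
and the predictable quadratic variation of $\M$, summed over the individual tests, is $(1+o(1))\Sigma_m$.

From now on Lemma \ref{L:conc} is applied with $\delta=e^{-\sqrt t}$. The letter $K$ denotes a deterministic quantity of size $e^{O(\sqrt t)}$, which may change between occurrences. All estimates are uniform in $m$ and $D_0$.

\begin{lemma}\label{L:linear}
Let $f\ge0$ be a function on the block, and put $\bar f=\inner f\Phi$ and $b_f=\sup_{j\ge0}\|Q^jf\|_\infty$. There are $\eta=e^{-\Omega(t)}$ and a bound $\Delta_m=4\delta z_m+Kw$ such that w.o.p.\ the following hold whenever $z_m\le z_{\max}$.
\begin{enumerate}
\item For all $u$ and $1\le j\le r+1$, we have $Q^j(u,D_m)\le\eta$ and $\sum_{i\le m}Q(v_i,u)\le2\eta$.
\item $\Gamma_m\le\Delta_m$, and $\Phi(A_i)\le\Delta_m$ for all $i\le m$. If $z_m\ge\Delta_m$, there is an $m'\le m$ with $D_{m'}\subseteq F_m$ and $z_{m'}\ge z_m-\Delta_m$.
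\item Both $f(F_m)$ and $f(D_m)$ equal $(1+o(1))z_m\bar f+O(Kb_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $f_j=Q^jf$, so that $\inner{f_j}\Phi=\bar f$. By Lemma \ref{L:conc}, for $0\le j\le r$,
\begin{equation}\label{E:step}
f_j(D_m)=(1\pm\delta)\Big(f_{j+1}(F_m)+\Gamma_m\bar f-\sum_{i\le m}\sum_{u\in D_{i-1}}Q(v_i,u)f_j(u)\Big)\pm Kb_f.
\end{equation}
Drop the negative term and iterate, using $F_m\subseteq D_m$. Average the bounds obtained after $r$ and $r+1$ iterations. By Lemma \ref{L:matrix}(2), this gives
\begin{equation}\label{E:crude}
f(D_m)\le(1+o(1))(z_m+r\Gamma_m)\bar f+Kb_f.
\end{equation}

For $f=Q^j(u,\cdot)$ we have $b_f\le q$ and $\bar f\le w$. Thus \eqref{E:crude} gives the first bound in (1), with $\eta=2(r+1)wz_{\max}+Kq$. The second follows because $\sum_{i\le m}Q(v_i,u)\le Q(u,D_m)+w\Gamma_m$. In particular, the double sum in \eqref{E:step} is at most $2\eta f_j(D_m)$, and $\Lambda_m\le2\eta\Phi(D_m)$.

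Lemma \ref{L:conc} also gives $|\M_m|\le\delta z_m+Kw$. So $\Phi(D_m)\le2z_m+Kw$, and \eqref{E:walk} yields $|Y_i|\le2\delta z_m+Kw$ for $i\le m$. Just before a ghost step we have $\Gamma=-Y$. Hence $\Gamma_m\le2\delta z_m+Kw$ and $\Phi(A_i)=Y_i+\Gamma_i\le4\delta z_m+Kw$. The steps following step $i$ deal with $A_i$ first, so $D_i\subseteq F_m$ as soon as $z_m-z_i\ge\Phi(A_i)$. Each step takes time at most $w$, so (2) follows after enlarging $K$.

By Lemma \ref{L:matrix}(2) we have $w\bar f\le2b_f$. The upper bounds in (3) now follow from \eqref{E:crude} and (2). The lower bounds are trivial if $z_m\le(r+1)\Delta_m$, since then $z_m\le Kw$. Otherwise \eqref{E:step} gives
\[
f_j(F_m)\ge f_j(D_{m'})\ge(1-2\delta)f_{j+1}(F_{m'})-Kb_f.
\]
Iterating and averaging as before, we get $f(F_m)\ge(1-o(1))(z_m-(r+2)\Delta_m)\bar f-Kb_f$, as required.
\end{proof}

For $j\ge0$ the function $f=Q^j\Phi^2$ has $\bar f=S$ and $b_f\le w^2$. Moreover, $\Sigma_m$ is the compensator of $\Phi^2(D_m\setminus D_0)$. Hence w.o.p., for $0\le j\le r+1$,
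\begin{equation}\label{E:var}
(Q^j\Phi^2)(D_m)=(1+o(1))Sz_m+O(Kw^2),\qquad\Sigma_m=(1+o(1))Sz_m+O(Kw^2).
\end{equation}

\subsection{The drift}

The next theorem is the heart of the critical case. To prove it, we repeatedly replace a vertex by the vertex that discovered it. Each replacement adds a factor of $Q$, and after $r$ of them the walk has mixed.

\begin{theorem}\label{T:drift}
With overwhelming probability, whenever $z_m\le z_{\max}$,
\[
\Lambda_m=(1+o(1))\Big(\eps z_m+\frac{Sz_m^2}2\Big)\pm e^{-\Omega(t)}w.
\]
\end{theorem}

\begin{proof}
Put $T=\eps z_m+Sz_m^2$. Call a quantity \emph{negligible} if its absolute value is at most $e^{-\Omega(\sqrt t)}T+e^{-\Omega(t)}w$, and write $\mathrm{neg}$ for any such quantity. This property survives multiplication by $t^{O(1)}$. The quantities $Kw^2z_m$ and $\Delta_m(\eps+Sz_m+Kw^2)$ are negligible.

For $0\le a,b\le r+1$ with $a+b\ge1$, define
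\[
\kappa_{a,b}(v,u)=\sum_xQ^a(v,x)\Phi(x)Q^b(x,u)=\kappa_{b,a}(u,v).
\]
We record four properties of these kernels.

(i) We have $\kappa_{a,b}(v,u)\le qw$. By Lemma \ref{L:linear}(1), also $\kappa_{a,b}(D_m,u)\le\eta w$. Indeed, this sum is at most $\eta\Phi(u)$ if $a\ge1$, and at most $wQ^b(D_m,u)$ if $a=0$. So for each reward used below, the additive error in Lemma \ref{L:conc} is negligible. Formally, we truncate the rewards at $2\eta w$, which w.o.p.\ changes nothing.

(ii) We have $\sum_uQ(v_i,u)\kappa_{a,b}(v,u)=\kappa_{a,b+1}(v,v_i)$. For a ghost step this equals $\omega(Q^a\Phi^2)(v)$. By \eqref{E:var}, the ghost steps contribute at most $\Delta_m(2Sz_m+Kw^2)$ to $\sum_{i\le m}\kappa_{a,b+1}(D_m,v_i)$, and this is negligible.

(iii) If $a\ge r$, then $\kappa_{a,b}(v,u)\le3\Phi(v)(Q^b\Phi^2)(u)$.

(iv) The function $f(v)=\kappa_{a,b}(v,v)$ is at most $q\Phi(v)$, so $b_f\le qw$. Put $\eps_{a,b}=\bar f$. By Lemma \ref{L:linear}(3), both $f(F_m)$ and $f(D_m)$ equal $(1+o(1))\eps_{a,b}z_m+\mathrm{neg}$. Now $\eps_{j,0}=\eps_j$, and $\eps_j\le\eps_2$ for $j\ge2$. For $a,b\ge1$ the Cauchy--Schwarz inequality gives $\eps_{a,b}\le\sqrt{\eps_{2a}\eps_{2b}}$. Thus $\eps_{a,b}\le\eps$ always. By Lemma \ref{L:matrix}(3), $\eps_{a,b}z_m$ is negligible when $a+b\ge3$.

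\emph{Step 1: all pairs.} We claim that $T_{a,b}:=\kappa_{a,b}(D_m,D_m)\le t^{O(1)}T+\mathrm{neg}$. If $a\ge r$, then (iii) gives
\[
T_{a,b}\le3(z_m+\Delta_m)(2Sz_m+Kw^2)\le6T+\mathrm{neg}.
\]
The case $b\ge r$ is symmetric. Otherwise, give each newly discovered vertex $u$ the reward $\kappa_{a,b}(D',u)+\kappa_{a,b}(u,D')$, where $D'$ is the set of vertices discovered before $u$. The total reward is the off-diagonal part of $T_{a,b}$. By (ii), its compensator is at most $T_{a,b+1}+T_{a+1,b}+\mathrm{neg}$. With (iv) we obtain
\[
T_{a,b}\le2(T_{a,b+1}+T_{a+1,b})+2T+\mathrm{neg}.
\]
The recursion has depth at most $2r$, and $4^{2r}=t^{O(1)}$. This proves the claim.

\emph{Step 2: pairs that share the queue.} Call distinct vertices \emph{partners} if both lie in $A_i$ for some $i\le m$. Let $T'_{a,b}$ be the sum of $\kappa_{a,b}$ over ordered pairs of partners. We claim that $T'_{a,b}$ is negligible.

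The partners ahead of $u$ all lie in the first $A_i$ that contains $u$. Those behind it all lie in the last such $A_i$ with $i\le m$. So the partners of $u$ have total weight at most $2\Delta_m$. If $a\ge r$, then (iii) gives $T'_{a,b}\le6\Delta_m(2Sz_m+Kw^2)$, which is negligible. The case $b\ge r$ is symmetric.

Otherwise, give a vertex $u$ discovered at step $i$ the reward $\kappa_{a,b}(A',u)+\kappa_{a,b}(u,A')$, where $A'\subseteq A_i$ is the part of the queue ahead of $u$. The total reward is $T'_{a,b}$, and its compensator is at most
\[
\sum_{i\le m}\big(\kappa_{a,b+1}(A_i,v_i)+\kappa_{a+1,b}(v_i,A_i)\big).
\]
The ghost steps are negligible by (ii). For an ordinary step, the members of $A_i\cap A_{i-1}$ are partners of $v_i$. They contribute at most $T'_{a,b+1}+T'_{a+1,b}$ in total. The other members of $A_i$ were discovered at step $i$. Their contribution is itself a reward, with compensator at most $2\sum_{v\in F_m}\kappa_{a+1,b+1}(v,v)$. This is negligible by (iv), because $a+b+2\ge3$. Hence $T'_{a,b}\le2(T'_{a,b+1}+T'_{a+1,b})+\mathrm{neg}$, and the claim follows as in Step 1.

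\emph{Step 3: the main term.} For $1\le j\le r+1$ put
\[
\Lambda_m^{(j)}=\sum_{i\le m}\sum_{u\in D_{i-1}}Q^j(v_i,u)\Phi(u)=\sum_{i\le m}\kappa_{j,0}(v_i,D_{i-1}),
\]
so that $\Lambda_m^{(1)}=\Lambda_m$. For a vertex $v$ discovered at step $i$, put $\psi_j(v)=\kappa_{j,0}(v,D_{i-1})$, and put $\psi_j=0$ on $D_0$. At an ordinary step $i$, the set $D_{i-1}$ consists of $v_i$, the vertices counted in $\psi_j(v_i)$, and partners of $v_i$. By (ii), (iv) and Step 2,
\[
\Lambda_m^{(j)}=(1+o(1))\eps_jz_m+\psi_j(F_m)+\mathrm{neg}.
\]
For $j\le r$, the reward $\psi_j(D_m)$ has compensator
\[
\Lambda_m^{(j+1)}-\sum_{i\le m}\sum_{v\in D_{i-1}}Q(v_i,v)\kappa_{j,0}(v,D_{i-1}).
\]
The double sum is at most $2\eta T_{j,0}$ by Lemma \ref{L:linear}(1). Also $\Lambda_m^{(j+1)}\le T_{j+1,0}+\mathrm{neg}$. So Step 1 and Lemma \ref{L:conc} give $\psi_j(D_m)=\Lambda_m^{(j+1)}+\mathrm{neg}$. Since $D_{m'}\subseteq F_m\subseteq D_m$, we obtain
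\begin{equation}\label{E:rec}
\Lambda_{m'}^{(j+1)}+\mathrm{neg}\ \le\ \Lambda_m^{(j)}-(1+o(1))\eps_jz_m\ \le\ \Lambda_m^{(j+1)}+\mathrm{neg},
\end{equation}
where the first inequality requires $z_m\ge\Delta_m$.

The terms $\eps_jz_m$ with $j\ge3$ are negligible. By Lemma \ref{L:matrix}(2) and \eqref{E:var},
\[
\tfrac12\big(\Lambda_m^{(r)}+\Lambda_m^{(r+1)}\big)=(1+o(1))\sum_{i\le m}(z_i-z_{i-1})\,\Phi^2(D_{i-1})=(1+o(1))\frac{Sz_m^2}2+\mathrm{neg}.
\]
Iterating \eqref{E:rec} and averaging now gives the upper bound in the theorem. If $z_m>r\Delta_m$, it gives the lower bound with $z_m-r\Delta_m$ in place of $z_m$, and this is a negligible change. If $z_m\le r\Delta_m$, then $z_m\le Kw$ and $T\le e^{-\Omega(t)}w$, so the lower bound is trivial.
\end{proof}

\subsection{The weights of the components}

Let $Z_1\ge Z_2\ge\cdots$ be the weights of the components of the block, and put
\[
\zeta=\min\big\{S^{-1/3},\ \max\{S/\eps^2,\ w/\eps\}\big\}.
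\]

\begin{theorem}\label{T:weights}
The following hold along any critical sequence.
\begin{enumerate}
\item With probability $1-e^{-\Omega(t^{3/2})}$ we have $Z_1\le e^{o(t)}\zeta$, and every component $C$ satisfies
\[
|C|=(1+o(1))\|\Phi\|_1\Phi(C)+O(K\beta^t),\qquad\Phi^2(C)\le2S\Phi(C)+Kw^2.
\]
\item If $\eps S^{-2/3}\to\lambda<\infty$, then $S^{1/3}(Z_1,Z_2,\dots)$ converges to $(\gamma_1^\lambda,\gamma_2^\lambda,\dots)$ in finite-dimensional distributions.
\item If $\eps S^{-2/3}=e^{\Omega(t)}$ and $\eps w/S=e^{-\Omega(t)}$, then a.a.s.\ $Z_1=(2+o(1))S\eps^{-2}\ln(\eps^3/S^2)$.
\item If $\eps w/S=\Omega(1)$, then a.a.s.\ $Z_1\ge e^{-o(t)}w/\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $0<\theta\le e^{-t^{2/3}}/w$ and $0<z\le z_{\max}/2$. Explore from $D_0=\emptyset$, and let $m$ be the first step with $z_m\ge z$. Suppose $G$ has a component of weight at least $z$. The first $\lceil1/(\theta\omega)\rceil$ ghost steps mark a vertex of it with conditional probability at least $1-e^{-z/\theta}\ge(1+\theta/z)^{-1}$. In that event $\Gamma_m\le2/\theta$, so $\theta\M_m\ge\theta\Lambda_m-2$ by \eqref{E:walk}.

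Since $\theta w=o(1)$, the process $\exp(\theta\M_i-(\frac12+o(1))\theta^2\Sigma_i)$ is a supermartingale. Also $K\theta^2w^2=o(1)$. Theorem \ref{T:drift} and \eqref{E:var} therefore give
\begin{equation}\label{E:tail}
\p(Z_1\ge z)\le\Big(1+\frac\theta z\Big)\Big(\exp\Big\{3-(1-o(1))\theta\Big(\eps z+\frac{Sz^2}2\Big)+\Big(\frac12+o(1)\Big)\theta^2Sz\Big\}+e^{-t^2/2}\Big).
\end{equation}
Taking $\theta=S^{-1/3}$ shows that $\p(Z_1\ge z_{\max}/2)=e^{-\Omega(t^2)}$. Next take $\theta=\min\{\eps/S,e^{-t^{2/3}}/w\}$ and $z=t^{3/2}/(\theta\eps)=e^{o(t)}\max\{S/\eps^2,w/\eps\}$. If $z\le z_{\max}/2$, then \eqref{E:tail} gives $\p(Z_1\ge z)=e^{-\Omega(t^{3/2})}$, since $\theta^2Sz\le\theta\eps z$ and $\theta/z\le e^{O(t)}$. This proves the bound on $Z_1$.

An exploration started at a vertex of $C$ finishes $C$ at time $\Phi(C)$. The remaining statements follow from Lemma \ref{L:linear}(3) with $f=1$, for which $b_f\le\beta^t$, from \eqref{E:var}, and from a union bound over the starting vertex.

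(2) Explore from $D_0=\emptyset$, and interpolate $Y$ linearly as a function of $x=S^{1/3}z$. Each test changes $\M$ by at most $w=o(S^{1/3})$, and $S^{-2/3}\Sigma\to x$ by \eqref{E:var}. By the martingale functional central limit theorem \cite[Theorem 7.1.4]{EK}, $S^{-1/3}\M$ converges to $B$. Theorem \ref{T:drift} then shows that $S^{-1/3}Y$ converges to $B(x)-\lambda x-x^2/2$.

Whenever the queue is empty, $Y=-\Gamma$ is at its running minimum. Between consecutive such times $Y$ drops by $\omega$, and the elapsed time is $\omega$ plus the weight of the component found, if any. Aldous's lemma thus gives convergence for the components found before any fixed value of $x$.

It remains to exclude large components that are found late. Suppose that, when the queue is first empty after $x=x_0$, some undiscovered component has weight at least $yS^{-1/3}$. With conditional probability at least $1-e^{-1}$, it is found before $S^{-1/3}\Gamma$ has grown by a further $1/y+o(1)$. The running minimum of the limit tends to $-\infty$, so this growth takes a time that is bounded in probability. The supposed event therefore has limiting probability at most $(1-e^{-1})^{-1}$ times the probability that the limit has an excursion of length at least $y$ starting after $x_0$. This tends to zero as $x_0\to\infty$.

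(3) Put $\theta=\eps/S$ and $\ell=\ln(\eps^3/S^2)=\Theta(t)$. For $x=\Theta(t)$ let $z=xS/\eps^2$. Then
\[
\theta w=e^{-\Omega(t)},\qquad z=o(z_{\max}),\qquad Sz=o(\eps),\qquad\theta\eps z=\theta^2Sz=x,\qquad\theta/z=e^\ell/x.
\]
Fix a small $\gamma>0$. For $x=(2+\gamma)\ell$, the bound \eqref{E:tail} gives $\p(Z_1\ge z)=o(1)$.

For the lower bound take $x=2\ell/(1+\gamma)^3$ and $\theta'=(1+\gamma)\theta$. Explore from $D_0=\emptyset$, and stop at the first $m$ with $z_m\ge z$ or $\Sigma_m\ge2Sz$. A step increases $\Sigma$ by at most $w^2=o(Sz)$, so $\Sigma_m\le3Sz$. Define a measure $\tilde\p$ by multiplying the odds of success in each test of a vertex $u$ by $e^{\theta'\Phi(u)}$. All success probabilities are $o(1)$ and $\theta'w=o(1)$, so
\[
\ln\frac{d\tilde\p}{d\p}=\theta'\M_m-\Big(\frac12+o(1)\Big)\theta'^2\Sigma_m.
\]
Under $\tilde\p$, the process $\M_i$ has compensator $(1+o(1))\theta'\Sigma_i$, and its martingale part has variance at most $4Sz=o(\eps^2z^2)$. By Kolmogorov's inequality, with $\tilde\p$-probability $1-o(1)$,
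\[
\max_{i\le m}|\M_i-\theta'\Sigma_i|=o(\eps z).
\]
On this event $d\tilde\p/d\p\le e^{O(t)}$. Hence the events that hold w.o.p.\ under $\p$ up to step $m$ have $\tilde\p$-probability $1-o(1)$. Let $\mathcal E$ be the intersection of all these events. On $\mathcal E$ we have $\Sigma_m=(1+o(1))Sz$ and $z_m\ge z$, so
\[
\p(\mathcal E)\ge\exp\big(-(1+\gamma)^2x/2-o(t)\big)=\exp\big(-\ell/(1+\gamma)-o(t)\big).
\]

On $\mathcal E$ we also have $Y_i=\gamma\eps z_i+o(\eps z)$ for all $i\le m$. So $\Gamma_m\le\eps z$, and the queue is nonempty from time $\gamma z$ to time $z$. Thus one of the first $\eps z/\omega$ ghost steps marks a component of weight at least $(1-2\gamma)z$. Let $N$ be the number of components of $G$ with at least this weight. By part (1), we may assume that each has weight at most $e^{o(t)}S/\eps^2$. A union bound gives
\[
\p(\mathcal E)\le\eps z\cdot e^{o(t)}S\eps^{-2}\,\E N+e^{-\Omega(t^{3/2})}=e^{-\ell+o(t)}\,\E N+e^{-\Omega(t^{3/2})}.
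\]
Therefore $\E N\to\infty$, and $N\ge1$ a.a.s.\ by \eqref{E:BK}. As $\gamma$ was arbitrary, (3) follows.

(4) Fix a small $\gamma>0$. Take a word of weight $w$, and change $\lfloor\gamma t\rfloor$ of its letters within their cells. This produces a set $U$ of at least $(c/\gamma)^{\gamma t-o(t)}$ words, each of weight at least $y=e^{-c'\gamma t}w$. Here $c,c'>0$ do not depend on $\gamma$. Put $z=y/(8\eps)$. The hypothesis and Lemma \ref{L:matrix}(1) give $Sz=O(w^2)=o(\eps)$ and $z=o(z_{\max})$.

Explore from $D_0=\{v\}$, where $v\in U$. Stop at the first $m$ at which the queue is empty, or $z_m\ge z$, or $\Sigma_m\ge Kw^2$. By \eqref{E:var} we can choose $K$ so that w.o.p.\ the third alternative does not occur. By Theorem \ref{T:drift}, w.o.p.\ $\Lambda_m\le y/2$ if $\gamma$ is small. The variable
\[
R=\Phi(v)+\M_m=\Phi(A_m)+\Lambda_m
\]
is nonnegative, has mean at least $y$, and has second moment at most $Kw^2$. By the Paley--Zygmund inequality, $\p(R>y/2)\ge e^{-2c'\gamma t-o(t)}$. If $R>y/2\ge\Lambda_m$, then the queue is nonempty. So the component of $v$ has weight at least $z$ with probability at least $e^{-2c'\gamma t-o(t)}$.

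By part (1), except with probability $e^{-\Omega(t^{3/2})}$, every component satisfies $\Phi^2(C)\le e^{o(t)}w^2$. It then contains at most $e^{2c'\gamma t+o(t)}$ words of $U$. The expected number of components of weight at least $z$ is therefore at least
\[
\exp\big(\gamma t\,(\ln(c/\gamma)-4c')-o(t)\big).
\]
This tends to infinity for small $\gamma$, and \eqref{E:BK} completes the proof.
\end{proof}

\subsection{From weights to sizes}\label{S:end}

Suppose first that $k\ge2$, that $W$ is connected and non-bipartite, and that all $c_i=1$. Then $V$ itself gives a critical sequence, and $\Phi$ is constantly $n^{-1/2}$. So $w=S=n^{-1/2}$, $\eps_j=(\tr P^j/k)^t$ and $|C|=\sqrt n\,\Phi(C)$. Parts (2) and (3) of Theorem \ref{T:weights} are now exactly items (\ref{M:aldous}) and (\ref{M:shift}) of Theorem \ref{T:main}.

\begin{proof}[Proof of item (\ref{M:crit})]
Theorem \ref{T:lower} and Lemma \ref{L:beta} give $\Cmax\ge\beta^{t-o(t)}$ a.a.s. Suppose that $\xi(\mathbf p)>\beta$ for some $\mathbf p$. Then some critical cell has at least two letters, as otherwise $\xi(\mathbf p)=1$. Take a side with $p_Et+O(1)$ coordinates in each critical cell $E$ and none in other cells. Its block gives a critical sequence.

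Along this sequence, each of $w$, $S$, $\eps$ and $\|\Phi\|_1$ is within a constant factor of a fixed exponential in $t$, and $\|\Phi\|_1\zeta=\Theta(\xi(\mathbf p)^t)$. Hence every subsequence has a further subsequence to which one of parts (2)--(4) of Theorem \ref{T:weights} applies. In each case $Z_1\ge e^{-o(t)}\zeta$ a.a.s. By part (1), $\Cmax\ge\xi(\mathbf p)^{t-o(t)}$ a.a.s. This proves the lower bound.

For the upper bound, fix $\gamma>0$. For each $t$, take the block most likely to contain a component with more than $e^{\gamma t}\max\{\beta,\xi\}^t$ vertices. There are at most $n$ blocks, so it suffices to show that this probability is $o(1/n)$. Passing to a subsequence, we may assume that the proportions of the cells in a side converge, and that one of the following three cases always holds.

First, the block may involve a non-critical cell. Then its matrix has spectral radius at most a constant $\rho'<1$. The expected number of paths with $t^2$ edges is at most $n\rho'^{\,t^2}$, and Lemma \ref{L:ball} with $\ell=t^2$ gives the bound.

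Second, the block may have a side with $e^{o(t)}$ vertices. Then all of its paths have length $e^{o(t)}$, and Lemma \ref{L:ball} applies again.

Third, the blocks may form a critical sequence. Let $\mathbf p$ tend to the limiting proportions through strictly positive vectors. The exponential rates of $w$, $S$, $\eps_2$ and $\|\Phi\|_1$ are the limits of the corresponding quantities in $\xi(\mathbf p)$. The same is true of $\eps_1$, unless some critical cell has no loops, in which case the corresponding quantity is zero for every $\mathbf p$. Since $\zeta$ is non-increasing in $\eps$, we get $\|\Phi\|_1\zeta\le\xi^{t+o(t)}$ in either case. Theorem \ref{T:weights}(1) now gives the bound.
\end{proof}

\section{Concluding Remarks}

The Kronecker structure enters Sections 6.1 and 6.2 only through Lemma \ref{L:matrix}. Parts (2) and (3) of Theorem \ref{T:weights} therefore hold for any sequence of symmetric matrices on $e^{O(t)}$ points that has a positive fixed vector and the three properties in that lemma. For connected non-bipartite $W$ with $\xi>\beta$, part (1) turns them into sharp statements about component sizes, even when the column sums differ.

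Two questions remain. When $\rho>1$ and $\sum_ic_i\ln c_i\le0$, we know $\alpha$ only through the variational formula \eqref{E:x}, and it would be interesting to have a closed form. Also, items (\ref{M:sub})--(\ref{M:crit}) determine $\Cmax$ only up to a factor $n^{o(1)}$. Finer asymptotics in the setting of Theorem \ref{T:weights}(4) would require a separate study of the few heaviest vertices.

\begin{thebibliography}{99}\small
\bibitem{Ald} D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, \emph{Ann. Probab.} 25 (1997), 812--854.
\bibitem{BK} J. van den Berg and H. Kesten, Inequalities with applications to percolation and reliability, \emph{J. Appl. Probab.} 22 (1985), 556--569.
\bibitem{BBSW} S. Bhamidi, N. Broutin, S. Sen and X. Wang, Scaling limits of random graph models at criticality: universality and the basin of attraction of the Erd\H{o}s--R\'enyi random graph, arXiv:1411.3417.
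\bibitem{BBN} A. Blanc-Renaudie, N. Broutin and A. Nachmias, The scaling limit of critical hypercube percolation, arXiv:2401.16365.
\bibitem{Bol} B. Bollob\'as, The evolution of random graphs, \emph{Trans. Amer. Math. Soc.} 286 (1984), 257--274.
\bibitem{CMW} M. Christoph, P. Morawski and Y. Wigderson, The critical probability for percolation on finite graphs, arXiv:2608.19145.
\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On the evolution of random graphs, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.
\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.
\bibitem{HS} R. van der Hofstad and A. Sakai, Critical points for spread-out self-avoiding walk, percolation and the contact process above the upper critical dimensions, arXiv:math/0402050.
\bibitem{HR} P. Horn and M. Radcliffe, Giant components in Kronecker graphs, \emph{Random Structures Algorithms} 40 (2012), 385--397.
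\bibitem{HuSun} W. Hu and W. Sun, Perron--Wright asymptotics and critical component processes for inhomogeneous random graphs, arXiv:2610.23003.
\bibitem{HN} T. Hulshof and A. Nachmias, Slightly subcritical hypercube percolation, arXiv:1612.01772.
\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{KKKM} M. Kang, M. Karo\'nski, C. Koch and T. Makai, Properties of stochastic Kronecker graphs, arXiv:1410.6328.
\bibitem{Les} J. Leskovec, D. Chakrabarti, J. Kleinberg, C. Faloutsos and Z. Ghahramani, Kronecker graphs: an approach to modeling networks, \emph{J. Mach. Learn. Res.} 11 (2010), 985--1042.
\bibitem{Luc} T. {\L}uczak, Component behavior near the critical point of the random graph process, \emph{Random Structures Algorithms} 1 (1990), 287--310.
\bibitem{MX} M. Mahdian and Y. Xu, Stochastic Kronecker graphs, \emph{Random Structures Algorithms} 38 (2011), 453--466.
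\bibitem{Nac} A. Nachmias, Mean-field conditions for percolation on finite graphs, arXiv:0709.1719.
\bibitem{RY} M. Radcliffe and S. J. Young, Connectivity and giant component of stochastic Kronecker graphs, arXiv:1310.7652.
\end{thebibliography}

\end{document}
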